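\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\MM}{\mathscr{M}_2}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title[Uniqueness threshold for the Keller-Segel system]{The threshold for uniqueness in the fully parabolic Keller-Segel system with data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
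We study the fully parabolic Keller-Segel system with diffusion $\Delta\rho^m$ and initial data $(\rho^0,v^0)$ in the energy space $L^m\times W^{1,2}$. We prove uniqueness, with no boundedness assumption, for all $m>1$ in dimension two and for $\frac{d+2}4<m\le3$ in dimension $d\ge3$. The exponent $3$ is optimal: for every $d\ge3$ and $m>3$ there are two distinct bounded solutions with the same bounded, compactly supported data. In particular, the uniqueness question is settled in dimension three for all $m\ge 4/3$. For linear diffusion, bounded solutions are unique for every $v^0\in W^{1,2}$. Uniqueness comes from an $L^1$ estimate combined with a local entropy inequality. The counterexample is a chain of horseshoe maps driven by the heat flow of $v^0$.
\end{abstract}

\maketitle

\section{Introduction}

The fully parabolic Keller-Segel (KS) model with diffusion of power type is
\begin{equation}\label{ks}
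\left\{\begin{array}{rl}
\partial_t\rho&=\Delta\rho^m-\dv(\rho\nabla v),\\[1mm]
\eps\partial_tv&=\Delta v+\rho-\alpha v,
\end{array}\right.\qquad\text{in }(0,T)\times\rd .
\end{equation}
It describes cells of density $\rho\ge0$ that move up the gradient of a chemical $v$ which they secrete. Throughout, $d\ge2$, $m\ge1$, $\eps>0$ and $\alpha\ge0$. When $m>1$, a rescaling of $\rho,v,x,t$ reduces the system to $\eps=1$, and we always make this reduction. The free energy is then
\[
\FF(\rho,v)=\int_{\rd}\Big(\frac{\rho^m}{m-1}-\rho v+\frac12|\nabla v|^2+\frac\alpha2v^2\Big)\,dx ,
\]
so the natural data are $\rho^0\in L^m$ and $v^0\in W^{1,2}$. We ask whether such data determine the solution.

Let $\MM$ be the set of nonnegative integrable densities with finite second moment. The second equation is understood as
\begin{equation}\label{duhamel}
v_t=S_tv^0+U[\rho]_t,\qquad S_t:=e^{t(\Delta-\alpha)/\eps},\qquad U[\rho]_t:=\frac1\eps\int_0^tS_{t-s}\rho_s\,ds .
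\end{equation}

\begin{definition}\label{def1}
Let $m>1$, $\rho^0\in\MM\cap L^m(\rd)$ and $v^0\in W^{1,2}(\rd)$. A pair $(\rho,v)$ is an energy solution of \eqref{ks} with datum $(\rho^0,v^0)$ if
\begin{itemize}
\item[\it i)] $0\le\rho\in C([0,T];L^1(\rd))$, $\rho_0=\rho^0$, and $\int(\rho_t^m+|x|^2\rho_t)\,dx+\|v_t\|_{W^{1,2}}$ is bounded on $[0,T]$,
\item[\it ii)] the first equation holds in the sense of distributions and $v$ is given by \eqref{duhamel},
\item[\it iii)] $\int_\tau^T\!\int\big(|\nabla\rho^{m-1/2}|^2+\rho|\nabla v|^2\big)\,dx\,dt<\infty$ for every $\tau>0$.
\end{itemize}
\end{definition}

The second notion is the one of Carrillo, Lisini and Mainini \cite{CLM}.

\begin{definition}\label{def2}
Let $m\ge1$, $\rho^0\in\MM\cap L^\infty(\rd)$ and $v^0\in W^{1,2}(\rd)$. A pair $(\rho,v)$ is a bounded solution if $\rho:[0,T]\to\MM$ is weakly continuous, $\rho_0=\rho^0$, the density and its second moment are bounded, ii) holds, and $\nabla\rho^{m-1/2}\in L^2((0,T)\times\rd)$.
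\end{definition}

For $m>1$, bounded solutions are energy solutions by Lemma \ref{chain} below. Our main results are the following.

\begin{theorem}\label{main1}
Let $m>\frac{d+2}4$, and let $m\le3$ if $d\ge3$. For every $\rho^0\in\MM\cap L^m(\rd)$ and $v^0\in W^{1,2}(\rd)$, system \eqref{ks} has at most one energy solution.
\end{theorem}

\begin{theorem}\label{main2}
Let $\rho^0\in\MM\cap L^\infty(\rd)$ and $v^0\in W^{1,2}(\rd)$. System \eqref{ks} has at most one bounded solution in each of the following cases:
\begin{itemize}
\item[\it a)] $m=1$;
\item[\it b)] $1<m\le3$, and either $d\le9$ or $v^0\in L^\infty(\rd)$;
\item[\it c)] $m>1$ and $v^0$ is uniformly continuous.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main3}
Let $d\ge3$ and $m>3$. There are $T>0$ and nonnegative, compactly supported data $\rho^0\in C(\rd)$ and $v^0\in W^{1,2}(\rd)\cap L^\infty(\rd)$, with $v^0$ smooth outside the origin, for which \eqref{ks} has two distinct bounded solutions.
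\end{theorem}

\begin{corollary}
Let $d\ge3$. Bounded solutions are unique for all data with $v^0\in W^{1,2}\cap L^\infty$ if and only if $m\le3$. In the range $m>\frac{d+2}4$, energy solutions are unique for all data if and only if $m\le3$.
\end{corollary}

The closest earlier result is \cite{CLM}. There, bounded solutions are shown to be unique, for any displacement convex diffusion, when $v^0$ also belongs to $W^{2,\infty}$ or to the Zygmund class. Theorem \ref{main1} removes both this assumption and the boundedness of the density. Theorem \ref{main3} shows that for $m>3$ and $d\ge3$ some assumption on $v^0$ is necessary, and that uniform continuity in Theorem \ref{main2} cannot be weakened to boundedness.

Other uniqueness theorems for the degenerate fully parabolic system, such as \cite{MS,KL}, concern H\"older continuous solutions with regular data. For $m=1$ and $d=2$, free energy solutions are unique by Carrapatoso and Mischler \cite{CM}. In the parabolic-elliptic model, where no $v^0$ is prescribed, bounded solutions are treated in \cite{BRB,CLM}. Lisini and Mainini \cite{LM} recently obtained uniqueness of the gradient flow of that model for unbounded data, by combining \cite{CLM} with a smoothing effect. Luongo and Pappalettera \cite{LP} proved non-uniqueness for it with linear diffusion and singular initial densities. We know of no earlier uniqueness result for \eqref{ks} with $m>1$ and data in the energy space.

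We do not address existence. In the critical case $m=2-2/d$ with subcritical mass, global solutions for such data were constructed by Blanchet and Lauren\c cot \cite{BL}. Definition \ref{def1} only asks for the usual a priori estimates. For instance, let $d=3$ and $m=4/3$. Take a solution with the bounds of \cite[Theorem 1]{BL} which satisfies the energy dissipation inequality
\[
\FF(\rho_t,v_t)+\int_0^t\!\!\int\frac{|\nabla\rho^m-\rho\nabla v|^2}{\rho}\le\FF(\rho^0,v^0).
\]
Since $\rho^{m/2}\in L^2(0,T;W^{1,2})$, we have $\rho\in L^{20/9}$ and $\nabla U[\rho]\in L^4$ in space-time, and {\it iii)} follows. Strong continuity follows from the energy inequality at $t=0$ and from Lemma \ref{chain} for $t>0$.

The main difficulty is that $\|D^2S_tv^0\|_\infty$ can be of order $t^{-(d+2)/4}$. This is not integrable, so the Wasserstein and $H^{-1}$ estimates cannot be started at $t=0$. We first use an $L^1$ estimate, which does not involve the Lipschitz constant of the common drift, to show that two solutions differ by at most $e^{-c/t^2}$. This step needs a local bound on $\nabla\rho$ near the vacuum, which is available for $m\le3$. The $H^{-1}$ method of \cite{BRB} then concludes.

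The counterexample explains the exponent $3$ in another way. A density of size $\lambda\ll1$ creates a drift of order $\lambda$, and it diffuses over distances of order $\lambda^{(m-1)/2}$. If $m>3$ the drift dominates, and its effect can be amplified by stirring. The stirring is built with Runge's theorem, an idea from the Lagrangian controllability of the Euler equations \cite{GH}. A cascade coming from arbitrarily small scales also underlies the Navier-Stokes example in \cite{CP}.

Two cases are left open. The first is that of energy solutions with $1<m\le\min\{3,\frac{d+2}4\}$, which includes the critical exponent when $d\ge4$. The second is that of bounded solutions with $1<m\le3$, $d\ge10$ and unbounded $v^0$.

Section \ref{sec:prel} collects the tools. Section \ref{sec:smooth} proves a smoothing effect, and Section \ref{sec:uniq} proves uniqueness for $m>1$. Section \ref{sec:non} contains the counterexample. Linear diffusion is treated in Section \ref{sec:lin}.

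\section{Preliminary notions}\label{sec:prel}

We write $\|\cdot\|_p$ for the norm of $L^p(\rd)$, $[\,\cdot\,]_\kappa$ for the H\"older seminorm in $x$, and $G_t$ for the heat kernel.

\subsection{Chain rules}

\begin{lemma}\label{chain}
Let $m>1$ and $0\le\tau<T$. Suppose that $\rho$ is weakly continuous on $[\tau,T]$ and satisfies the bounds in {\it i)} and condition {\it ii)} of Definition \ref{def1}, and that the integral in {\it iii)} is finite for this $\tau$. Then $\rho\in C([\tau,T];L^1)$. Moreover, let $F(0)=F'(0)=0$, with $F''$ piecewise continuous and compactly supported in $(0,\infty)$. Then $\int F(\rho_t)$ is absolutely continuous and
\[
\frac d{dt}\int F(\rho)=\int F''(\rho)\nabla\rho\cdot(\rho\nabla v-\nabla\rho^m).
\]
\end{lemma}

\begin{proof}
By approximation we may take $F$ smooth. For large $C$, both $Cr^m$ and $F(r)+Cr^m$ satisfy McCann's displacement convexity condition. The slopes of the corresponding internal energies are bounded by a multiple of $\|\nabla\rho^{m-1/2}\|_2$. The curve $\rho$ is absolutely continuous in the Wasserstein space, with square integrable velocity. The chain rule for displacement convex functionals \cite[Corollary 2.4.10, \S10.1.2, Theorem 10.4.6]{AGS} therefore applies to both energies, and we subtract the two identities. In particular $\|\rho_t\|_m$ is continuous. This gives strong continuity in $L^m$, and then in $L^1$ by tightness.
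\end{proof}

On a time interval where $\rho$ is also bounded, we have $\rho^m\in L^2(W^{1,2})$ and $\partial_t\rho\in L^2(H^{-1})$. The usual local chain rule \cite{AL} then holds. If $F\in C^{1,1}$, $F''$ vanishes near $0$ and $\Phi'(r)=mr^{m-1}F'(r)$, it reads
\begin{equation}\label{local}
\partial_tF(\rho)+mF''(\rho)\rho^{m-1}|\nabla\rho|^2=\Delta\Phi(\rho)-\dv(F(\rho)\nabla v)-(\rho F'(\rho)-F(\rho))\Delta v .
\end{equation}

\subsection{The equation with a given drift}

Let $m>1$ and consider
\begin{equation}\label{pme}
\partial_t\rho=\Delta\rho^m-\dv(\rho b).
\end{equation}
Suppose that $b$ is bounded and uniformly Lipschitz in $x$. It is classical that every nonnegative datum in $L^1\cap L^\infty$ gives a bounded solution $\rho\in C([0,T];L^1)$ with $\rho^m\in L^2(W^{1,2})$. This solution obeys the comparison principle and the usual $L^p$ and energy estimates; see \cite{AL,BH,V}. We shall use the following case of \cite[Theorem 4.1]{KZ}.

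\begin{pro}\label{holder}
There are $\kappa\in(0,1)$ and $C$, depending on $d$ and $m$, with the following property. Every weak solution of \eqref{pme} in $(-1,0]\times B_1$ with $0\le\rho\le1$ and $|b|\le1$ satisfies
\[
|\rho(t,x)-\rho(s,x')|\le C(|x-x'|+|t-s|^{1/2})^\kappa\qquad\text{in }(-1/4,0]\times B_{1/2}.
\]
\end{pro}

It will be combined with the elementary bound
\begin{equation}\label{hess}
\|D^2U[f]_t\|_\infty\le C\int_0^t\min\big\{(t-s)^{-1}\|f_s\|_\infty,\ (t-s)^{\kappa/2-1}[f_s]_\kappa\big\}\,ds .
\end{equation}
The next lemma is the classical duality argument, see \cite{V}.

\begin{lemma}\label{L1}
Let $z$ be weakly continuous on $[\tau,t]$ and bounded in $L^1\cap L^\infty$. Suppose that $\partial_tz=\Delta(az)-\dv(zb)+g$, where $0\le a\in L^\infty$, $g\in L^1$, and $b$ is bounded and uniformly Lipschitz in $x$. Then $\|z_t\|_1\le\|z_\tau\|_1+\int_\tau^t\|g_s\|_1\,ds$.
\end{lemma}

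\begin{proof}
Take smooth $a_n\ge1/n$ with $\|z(a_n-a)\|_{L^2}\le C/n$, and let $b_n$ be mollifications of $b$. Solve $\partial_s\varphi_n+a_n\Delta\varphi_n+b_n\cdot\nabla\varphi_n=0$ backwards from $\varphi_n(t)=\varphi\in C_c^\infty$, where $|\varphi|\le1$. Then $|\varphi_n|\le1$. Multiplying by $\Delta\varphi_n$, we bound $\sup_s\|\nabla\varphi_n\|_2^2+\iint a_n|\Delta\varphi_n|^2$ uniformly in $n$. When the equation of $z$ is tested with $\varphi_n$, the errors $\iint z(a-a_n)\Delta\varphi_n$ and $\iint z(b-b_n)\cdot\nabla\varphi_n$ therefore tend to zero. It remains to take the supremum over $\varphi$.
\end{proof}

\section{Smoothing effect for energy solutions}\label{sec:smooth}

We recall De Giorgi's lemma, see \cite[Chapter II, \S6]{LSU}. Let $q>d$, $D,\ell>0$ and $J=[t-\ell^2/D,t]$. If for all $k\ge k_0$
\begin{equation}\label{dg1}
\frac d{ds}\|(\rho-k)_+\|_2^2+D\|\nabla(\rho-k)_+\|_2^2\le D^{-1}\int_{\{\rho>k\}}|f|^2\qquad\text{on }J,
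\end{equation}
then
\begin{equation}\label{dg2}
\|\rho_t\|_\infty\le k_0+C\sup_J\big(\ell^{-d/2}\|(\rho-k_0)_+\|_2+D^{-1}\ell^{1-d/q}\|f\|_q\big).
\end{equation}
Indeed, by scaling we may assume that $D=\ell=1$ and that the supremum is small. The energies $E_j$ at the levels $k_0+1-2^{-j}$ then satisfy $E_{j+1}\le C^j(E_j^{1+2/d}+E_j^{1+2/d-2/q})$, so they tend to zero.

\begin{pro}\label{smooth}
Let $m>\frac{d+2}4$, so that
\[
\gamma_1:=\frac d{d(m-1)+2m}<1,\qquad\gamma_2:=\frac{d-2}{4(m-1)}<1 .
\]
For every $\gamma>\max\{\gamma_1,\gamma_2\}$, each energy solution satisfies $\|\rho_t\|_\infty\le Ct^{-\gamma}$ on $(0,T]$.
\end{pro}

\begin{proof}
\step{Step 1: Boundedness for positive times.}
In this step all statements hold on $(\tau,T)$ for every $\tau>0$. Put $\varsigma=m-2+2m/d$, which is positive since $\gamma_1<1$. We use the inequality
\[
\int g^{2+2s/d}\le C\|\nabla g\|_2^2\Big(\int g^s\Big)^{2/d},\qquad g=\big(\rho^{(r+m-1)/2}-1\big)_+,\quad s=\frac{2m}{r+m-1}.
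\]
Together with the $L^m$ bound, it shows that $\nabla g\in L^2$ implies $\rho\in L^{r+1+\varsigma}$ in space-time. By {\it iii)} this applies with $r=m$.

Suppose now that $\rho\in L^{r+1}$ for some $r\ge m$. Then $\Delta v\in L^{r+1}$ by maximal regularity. Apply Lemma \ref{chain} with $F''(\lambda)=\lambda^{r-2}\mathbf 1_{(1,N)}(\lambda)$. After an integration by parts, the drift term is at most $C\int\rho^r|\Delta v|$. Letting $N\to\infty$ gives $\rho\in L^\infty(L^r)$ and $\nabla g\in L^2$, hence $\rho\in L^{r+1+\varsigma}$.

By iteration, $\rho\in L^\infty(L^r)$ for all finite $r$, and so $\nabla v$ is bounded. Lemma \ref{chain} with $F''=2\cdot\mathbf 1_{(k,N)}$ and $N\to\infty$ now gives \eqref{dg1} with $f=\rho\nabla v$ and $D=k_0^{m-1}$, for any $k_0>0$. By \eqref{dg2}, $\rho$ is bounded.

\step{Step 2: The rate.}
Fix $\tau>0$. By Step 1, $\Theta:=\sup_{t>\tau}(t-\tau)^\gamma\|\rho_t\|_\infty$ is finite. We bound it independently of $\tau$, and we may assume $\Theta\ge2$ and $\gamma<1$. Choose $t=\tau+s$ such that $M:=\|\rho_t\|_\infty$ satisfies $s^\gamma M\ge\Theta/2$. It suffices to bound $M$, so let $M$ be large. We have $s\ge M^{-1/\gamma}$, and $\rho\le8M$ on $[t-3s/4,t]$.

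Take $p>d/2$ close to $d/2$, and then $q>d$ close to $d$, so that $1/p-1/q<1/d$. Restart \eqref{duhamel} at time $t-3s/4$. On $[t-s/2,t]$ this gives
\[
\|\nabla v\|_q\le Cs^{-\frac d2(\frac12-\frac1q)}+C\big(1+M^{1-m/p}\big)\le CM^{m-1-\delta}
\]
for some $\delta>0$, because $\gamma>\gamma_2$ and $1-2m/d<m-1$.

We apply \eqref{dg2} with $k_0=M/2$, $D=k_0^{m-1}$ and $\ell=C_0M^{-m/d}\le1$. This is allowed, since $\ell^2/D=CM^{-1/\gamma_1}\le s/2$. The $L^m$ bound gives $\|(\rho-k_0)_+\|_2\le CM^{1-m/2}$. We obtain
\[
M\le M/2+CC_0^{-d/2}M+CM^{1-\delta},
\]
which bounds $M$ once $C_0$ is fixed large enough.
\end{proof}

\section{Uniqueness for nonlinear diffusion}\label{sec:uniq}

Let $w_t=S_tv^0$, and let $\beta\ge0$ be such that
\begin{equation}\label{beta}
t^{1/2}\|\nabla w_t\|_\infty+t\|D^2w_t\|_\infty\le Ct^{-\beta}.
\end{equation}
One can always take $\beta=\frac{d-2}4$, and one can take $\beta=0$ if $v^0\in L^\infty$.

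\begin{pro}\label{criterion}
Let $m>1$. Let $(\rho_i,v_i)$, $i=1,2$, be energy solutions with the same datum, such that $\|\rho_{i,t}\|_\infty\le Ct^{-\gamma}$ for some $\gamma\in[0,1)$. They coincide if one of the following holds:
\begin{itemize}
\item[(A)] $m\le3$ and $(3-m)\gamma+\beta<2$;
\item[(B)] $\gamma(m-1)<1$, and both $t\|D^2w_t\|_\infty$ and $\|\rho_{1,t}-\rho_{2,t}\|_{H^{-1}}$ tend to $0$ as $t\to0$.
\end{itemize}
\end{pro}

\begin{proof}
Set $\sigma=\rho_1-\rho_2$ and $\psi=v_1-v_2=U[\sigma]$. Let $M(t)=Ct^{-\gamma}\ge1$ be a bound for both densities. By \eqref{duhamel}, $\|\nabla v_{i,t}\|_\infty\le Ct^{-1/2-\beta}$. We apply Proposition \ref{holder} to $\rho_i/M$, with space scale $r=ct^{1/2+\beta}$ and time scale $r^2M^{1-m}$. Together with \eqref{hess}, this gives
\begin{equation}\label{reg}
[\rho_{i,t}]_\kappa\le Ct^{-C},\qquad\|D^2U[\rho_i]_t\|_\infty\le Ct^{-\gamma}\log(2T/t).
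\end{equation}
In Steps 1--4 we assume (A) and prove that $y(t):=\|\sigma_t\|_1$ satisfies
\begin{equation}\label{flat}
y(t)\le Ce^{-c/t^2}.
\end{equation}
For this we may suppose $T\le1$. Let $\eta\in(0,1/e)$ and $\ell=\log(1/\eta)$. Constants do not depend on $\eta$.

\step{Step 1: Truncation near the vacuum.}
Let $F(0)=F'(0)=0$, $F''=\eta^{-1}\mathbf 1_{(\eta,2\eta)}$, and $z_i=F(\rho_i)$. Then
\[
0\le r-F(r)\le\min\{r,2\eta\},\qquad0\le rF'(r)-F(r)\le2\eta\mathbf 1_{\{r>\eta\}} .
\]
The moment bound gives $\|\rho_i-z_i\|_1\le C\eta^{2/(d+2)}$. By \eqref{local},
\[
\partial_tz_i=\Delta\Phi(\rho_i)-\dv(z_i\nabla v_i)-g_i,\qquad g_i=mF''(\rho_i)\rho_i^{m-1}|\nabla\rho_i|^2+(\rho_iF'(\rho_i)-F(\rho_i))\Delta v_i .
\]
Since $\gamma<1$, we have $\rho_i\in L^2((0,T)\times\rd)$, and hence $\Delta v_i\in L^2((0,T)\times\rd)$. The second term of $g_i$ thus has $L^1$ norm at most $C\eta^{1/2}$. The first term is nonnegative, and we bound it by integrating the equation and using conservation of mass. The result is $\|g_i\|_{L^1((0,T)\times\rd)}\le C\eta^{2/(d+2)}$.

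We can write $\Phi(\rho_1)-\Phi(\rho_2)=a(z_1-z_2)$ with $0\le a\le mM^{m-1}$. Apply Lemma \ref{L1} to $z_1-z_2$ with $b=\nabla v_2$, and let $\tau\to0$. We obtain
\begin{equation}\label{y1}
y(t)\le C\eta^{2/(d+2)}+\int_0^t\!\!\int\big(|\nabla z_1||\nabla\psi|+z_1|\Delta\psi|\big)\,dx\,ds .
\end{equation}

\step{Step 2: A local entropy inequality.}
Let $0<s\le t$, $r^2\le t$, $M=M(s)$ and $I=\int_\eta^M\lambda^{2-m}\,d\lambda$. We use \eqref{local} for $\rho_1$ with
\[
\tilde F(\xi)=\int_\eta^M(\lambda-\xi)_+\lambda^{1-m}\,d\lambda,\qquad\tilde\Phi(\xi)=\int_\eta^M(\lambda^m-\xi^m)_+\lambda^{1-m}\,d\lambda .
\]
Here $0\le\tilde F\le I$, $|\xi\tilde F'-\tilde F|\le I$ and $0\le\tilde\Phi\le M^2$, while the dissipation term dominates $|\nabla z_1|^2$. Test with a cutoff in $x$ at scale $r$. Since $r\|\nabla v_1\|_\infty+r^2\|\Delta v_1\|_\infty\le Crt^{-1/2-\beta}$ after time $t$, for every ball $B$ of radius $r$ we get
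\begin{equation}\label{cacc}
r^{-d}\int_t^{\min\{t+3r^2,T\}}\!\!\int_B|\nabla z_1|^2\le C\big(M^2+I+Irt^{-1/2-\beta}\big).
\end{equation}
Note that $I\le CM^{3-m}\le CM^2$ if $m<3$, and $I=\log(M/\eta)$ if $m=3$.

\step{Step 3: The recent part of $\psi$.}
Let $h(s)=(\eta s)^{N_0}$, with $N_0$ large. Write $\psi=\psi'+\psi''$, where $\psi'_s=\int_{s-h(s)^2}^sS_{s-s'}\sigma_{s'}\,ds'$. By \eqref{reg},
\[
\|\nabla\psi'_s\|_2\le Ch(s)s^{-C},\qquad\|\Delta\psi'_s\|_\infty\le Ch(s)^\kappa s^{-C}.
\]
Testing the equation of $\rho_1$ with $\rho_1^m$ gives
\[
\int_s^T\|\nabla z_1\|_2^2\le C\eta^{2-2m}\int_s^T\|\nabla\rho_1^m\|_2^2\le C\eta^{2-2m}s^{-C}.
\]
Sum over dyadic time intervals. If $N_0$ is large enough, the contribution of $\psi'$ to \eqref{y1} is at most $C\eta$.

\step{Step 4: The remaining part of $\psi$.}
By Fubini's theorem and the monotonicity of $h$, the contribution of $\psi''$ is at most $\int_0^tK(s)y(s)\,ds$, where
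\[
K(s)=\sup_{x'}\int_{s+h(s)^2}^T\!\int\Big(|\nabla z_1(s',x)||\nabla G_{s'-s}(x-x')|+z_1(s',x)|\Delta G_{s'-s}(x-x')|\Big)\,dx\,ds' .
\]
Split the time integral into the ranges $r^2\le s'-s\le4r^2$, with $r=2^jh(s)\le1$. Their number is at most $N(s):=C(\ell+\log(1/s))$. On each range the second term contributes at most $CM(s)$.

For the first term we use $|\nabla G_{s'-s}(x)|\le Cr^{-d-1}e^{-|x|/r}$. Cover $\rd$ by balls of radius $r$, and apply the Cauchy-Schwarz inequality and \eqref{cacc} with $t=s+r^2$. The contribution of the range is at most
\[
C\Big(M(s)+I^{1/2}+I^{1/2}r^{1/2}(s+r^2)^{-1/4-\beta/2}\Big).
\]
Summing over $r$,
\[
K(s)\le CN(s)\big(M(s)+I^{1/2}\big)+CI^{1/2}s^{-\beta/2}\log(2/s)\le CN(s)s^{-\theta}+CN(s)^{3/2},
\]
where $\max\{\gamma,\frac12((3-m)\gamma+\beta)\}<\theta<1$. Such a $\theta$ exists by (A). Gronwall's lemma now gives
\[
y(t)\le C\exp\Big(-\frac{2\ell}{d+2}+C\ell t^{1-\theta}+C\ell^{3/2}t\Big).
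\]
For small $t$ we choose $\ell=ct^{-2}$ with $c$ small, and \eqref{flat} follows.

\step{Step 5: Propagation in $H^{-1}$.}
Let $\varphi=(1-\Delta)^{-1}\sigma$ and $Z=\int\sigma\varphi=\|\sigma\|_{H^{-1}}^2$. Write $\rho_1^m-\rho_2^m=a\sigma$, with $0\le a\le mM^{m-1}$. For positive times,
\begin{equation}\label{Z}
\frac12Z'=\int a\sigma(\varphi-\sigma)+\int(\sigma\nabla v_2+\rho_1\nabla\psi)\cdot\nabla\varphi .
\end{equation}
The first integral is at most $CM^{m-1}Z$. Writing $\sigma=\varphi-\Delta\varphi$ and integrating by parts, we find $\int\sigma\nabla v_2\cdot\nabla\varphi\le C\|D^2v_2\|_\infty Z$. Moreover,
\[
2\int\rho_1\nabla\psi\cdot\nabla\varphi\le MZ+M\|\nabla\psi\|_2^2,\qquad\frac d{dt}\|\psi\|_2^2+\|\nabla\psi\|_2^2\le Z+\|\psi\|_2^2 .
\]
As $M$ is nonincreasing, $E=Z+M\|\psi\|_2^2$ satisfies, for $0<\tau<t$,
\begin{equation}\label{E}
E(t)\le E(\tau)\exp\Big(C\int_\tau^T\big(M+M^{m-1}+\|D^2v_2\|_\infty\big)\,ds\Big).
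\end{equation}

Under (A) we have $\beta<2$ and $\gamma(m-1)<2$, so the exponent is $o(\tau^{-2})$. On the other hand, $\|\sigma\|_2^2\le My$ and \eqref{flat} give $E(\tau)\le Ce^{-c/\tau^2}$.

Under (B) the exponent is $o(\log(1/\tau))$, by \eqref{reg}. The last integral in \eqref{Z} is at most $CMZ^{1/2}$, because $\|\nabla v_i\|_2$ is bounded. Since $Z(0^+)=0$ and $M^{m-1}$ is integrable, $Z(\tau)\le C\tau^{2-2\gamma}$. Also $\|\psi_\tau\|_2\le C\tau^{1-\gamma/2}$, so $E(\tau)\le C\tau^{2-2\gamma}$.

In both cases, letting $\tau\to0$ in \eqref{E} gives $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\gamma<1$ as in Proposition \ref{smooth}. If $m\le3$, then (A) holds, since $\beta=\frac{d-2}4<m-1$.

If $d=2$, we check (B). We can take $\gamma$ close to $\gamma_1=1/(2m-1)$, so that $\gamma(m-1)<1$. The bound \eqref{beta} with $\beta=0$ and the density of smooth functions in $W^{1,2}$ give $t\|D^2w_t\|_\infty\to0$. Finally, $\sigma_t\to0$ in $L^p$ for $1<p<\min\{m,2\}$, and $L^p(\R^2)\subset H^{-1}(\R^2)$.
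\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, cases b) and c)]
Now $\gamma=0$. In case {\it b)} we have (A), with $\beta=\frac{d-2}4<2$ or with $\beta=0$. In case {\it c)} we have (B), since uniform continuity gives $t\|D^2w_t\|_\infty\to0$, and $\sigma_t\to0$ in $L^2$.
\end{proof}

\section{Non-uniqueness for $m>3$}\label{sec:non}

The initial density will be a sum of pieces $\rho^0_k$, called generations, that accumulate at the origin. Generation $k$ is almost at rest until a time $t_k$, and $t_k\to0$. The two solutions place generation $k+1$ in slightly different positions. The resulting dipole field displaces generation $k$ by a tiny amount before time $t_k$. The heat flow of $v^0$ then amplifies this displacement, and this creates the dipole that acts on generation $k-1$.

Let $d\ge3$, $m>3$, and $\vartheta=\min\{\frac{m-3}{20},\frac1{40d}\}$. The constants will be fixed in the order
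\[
R,\ \omega,\ \iota,\ K,\ H,\ \omega',\ L,\ f_l,\ \eta,\ t_1 .
\]
Each of $\omega,\iota,\omega',L-1,\eta,t_1$ is positive and sufficiently small in terms of the preceding choices. The numbers $R$ and $\omega$, and constants denoted by $C_d$, depend only on $d$. Constants $C_H$ depend on the choices up to $H$, and constants $C$ on all choices except $t_1$.

Let $\Gamma=\int_0^\infty G_s\,ds$ be the Newtonian kernel and $c_*=1/(|\mathbb S^{d-1}|R^d)$. Then $-D^2\Gamma(Re_3)e_1=c_*e_1$. We fix $R\ge10$ such that
\begin{equation}\label{dipolefield}
|D^2\Gamma(Re_3+z)e_1+c_*e_1|\le c_*/10\qquad\text{for }z\in[-4,4]^d .
\end{equation}

\subsection{A horseshoe generated by harmonic potentials}

Fix an integer $K\ge e^{1/\iota}$. Let $\Lambda=2^{d+3}K$, and $a_i=i/(2K)$ for $1\le i\le K$. In the coordinates $y=Re_3+z$, define the slabs
\[
Q_i(s)=\{|z_1-a_i|\le s/\Lambda,\ |z_l|\le s\text{ for }l\ge2\},\qquad Q(s)=\textstyle\bigcup_iQ_i(s),
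\]
and the volume preserving maps
\[
A_i:z\mapsto a_ie_2+A(z-a_ie_1),\qquad A=\mathrm{diag}\big(\Lambda,2^{d-2}/\Lambda,\tfrac12,\dots,\tfrac12\big).
\]
The slabs $Q_i(4)$ are at mutual distance at least $1/(4K)$, and so are their images.

\begin{lemma}\label{runge}
There are $R_0$ and a finite sum $H(s,y)=\sum_lg_l(s)h_l(y)$, with $g_l\in C([0,1])$ and $h_l$ homogeneous harmonic polynomials of degrees $p_l\ge3$, with the following properties. The trajectories of $\nabla H$ starting in $Q(3)$ stay at distance at least $1$ from the boundary of
\[
\DD:=\{|y|\le R_0,\ y_3\ge1\}\supset Q(3)
\]
for $s\in[0,1]$. The time-one map is within $\omega/2$ of $A_i$ in $C^1(Q_i(3))$, for each $i$.
\end{lemma}

\begin{proof}
Move the boxes $Q_i(4)$ in three stages. First translate the $i$-th box by $10ie_2$. Then translate it by $-a_ie_1$ and deform it by $A^\theta$, $0\le\theta\le1$, about its center. Finally translate it by $(a_i-10i)e_2$. The boxes stay disjoint and in $\{y_3\ge6\}$, and the resulting maps are the $A_i$. We parametrize the motion smoothly by $s\in[0,1]$. Since $\log A$ is diagonal and trace free, the velocity of each box is the gradient of a harmonic polynomial of degree at most two.

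We use the Runge-Walsh theorem \cite[\S2.6]{AG}: a function harmonic near a compact set with connected complement is a uniform limit on that set of harmonic polynomials. For fixed $s$, apply it to the union of the boxes and the closed unit ball, prescribing the above potentials on the boxes and $0$ on the ball. The approximation holds in $C^2$ on slightly smaller sets. Subtracting the second order Taylor polynomial at the origin, which is harmonic and small, removes the terms of degree less than three. A partition of unity in $s$ and continuous dependence for ordinary differential equations conclude the proof.
\end{proof}

\subsection{The initial chemoattractant}

For $k\ge1$ and $j\ge0$ set
\begin{gather*}
t_k=t_1^{(1+\vartheta)^{k-1}},\qquad t_{k,j}=L^jt_k,\qquad r_{k,j}=\eta\sqrt{t_{k,j}},\qquad r_k=r_{k,0},\\
\lambda_k=t_k^{1/\iota},\qquad\mu_k=\lambda_k^{1+\vartheta/2},\qquad\delta_k=c_*t_k\mu_{k+1}r_k^{-d-1}.
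\end{gather*}
Here $\lambda_k$ will bound the density of generation $k$. The number $\mu_k$ will be its dipole moment, and $r_k\delta_k$ its initial displacement. Let $n_k$ be the largest integer with $(2\Lambda)^{n_k}\delta_k\le\lambda_k^\iota$. Put $T_k=t_{k,n_k}$, $r_k'=r_{k,n_k}$ and $T=T_0=T_1$.

We write $\lambda_k^{O(\iota)}$ for a quantity between $\lambda_k^{C_d\iota}$ and $\lambda_k^{-C_d\iota}$. As $t_1$ is small, positive constants $C$ and the numbers $t_k,r_k$ are of this form. Hence
\begin{equation}\label{sizes}
\delta_k=\lambda_k^{(1+\vartheta)(1+\vartheta/2)}\lambda_k^{O(\iota)}\ge\lambda_k^{1+2\vartheta},\qquad n_k\le2\iota\log(1/\lambda_k),\qquad C_d^{n_k}=\lambda_k^{O(\iota)} .
\end{equation}
We require $2\log L\le\vartheta/4$, so that $T_k\le t_k^{1-\vartheta/4}$. It follows that
\begin{equation}\label{gaps}
T_{k+1}\le t_k^{1+\vartheta/2},\qquad T_{k-1}\le t_k^{3/4}.
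\end{equation}
In particular, $r'_{k+1}$ and $T_{k-1}$ are $o(r_k)$. Here and below, $o(\cdot)$ refers to $t_1\to0$, uniformly in $k$.

Generation $k$ has three kinds of time \emph{windows}. Each has a scale $r$, an index $j_k(t)$ and a convex region $\DD_k(t)$:
\[
\begin{array}{llll}
\text{first window }[0,t_k): & r=r_k, & j_k(t)=0, & \DD_k(t)=r\DD,\\
\text{steps }[t_{k,j},t_{k,j+1}),\ 0\le j<n_k: & r=r_{k,j}, & j_k(t)=j, & \DD_k(t)=r\DD,\\
\text{last window }[T_k,T]: & r=r_k', & j_k(t)=n_k, & \DD_k(t)=\{|x|\le2R_0r+2t\}.
\end{array}
\]
Given $f_l\in C_c^\infty(0,\infty)$, define
\[
V(x)=\sum_l\eta^{2-p_l}h_l(x)f_l(|x|),\qquad w^0(x)=\sum_{k\ge1}\sum_{0\le i<n_k}V\Big(\frac x{\sqrt{t_{k,i}}}\Big),\qquad w_t=S_tw^0 .
\]
The summands are supported in annuli with bounded overlap. Therefore $|w^0|+|x||\nabla w^0|\le C$, and $w^0\in W^{1,2}$ because $d\ge3$. We take $v^0=w^0+\zeta\ge0$, where $0\le\zeta\in C_c^\infty(\rd)$ is independent of $t_1$ and is a large constant on $B_1$.

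\begin{lemma}\label{free}
The $f_l$, $\eta$ and $t_1$ can be chosen so that, in each window of each generation,
\[
\int\big\|r^{-1}(\nabla w_t)(r\,\cdot)-b_*(t,\cdot)\big\|_{C^1}\,dt\le\omega' .
\]
Here $b_*=\tau^{-1}\nabla H((t-t_{k,j})/\tau,\cdot)$ with $\tau=(L-1)t_{k,j}$ in step $j$, and $b_*=0$ in the first and last windows. The norm is taken on $B_{3R_0}$ in the last window and on $\DD$ otherwise. Moreover, $\nabla w_t(0)=0$ and $D^2w_t(0)=0$.
\end{lemma}

\begin{proof}
We may disregard the factor $e^{-\alpha t}=1+o(1)$. We have $e^{s\Delta}(h_lf_l)=h_l(x)W_l(s,|x|)$, where $W_l$ is the radial solution of the heat equation in dimension $D_l=d+2p_l$ with datum $f_l$. This proves the last assertion. Furthermore,
\[
W_l(s,0)=c\,s^{-D_l/2}\int_0^\infty e^{-\xi^2/4s}f_l(\xi)\xi^{D_l-1}\,d\xi .
\]
These functions are dense in $L^1((0,\infty),(1+s^{p_l/2-1})\,ds)$. Indeed, an element of the dual space that annihilates them has vanishing Laplace transform in the variable $1/s$. We choose $f_l$ so that $W_l(\cdot,0)$ is close in this norm to the function $\hat g_l(s)=(L-1)^{-1}g_l(\frac{s-1}{L-1})\mathbf 1_{[1,L]}(s)$.

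Fix a window of generation $k$ and write $r=\eta\varrho$. The summand of $w^0$ with scale $\varrho_i=\sqrt{t_{k,i}}$ contributes to $r^{-1}(\nabla w_t)(ry)$ the field
\[
\sum_l\varrho_i^{-2}(\varrho/\varrho_i)^{p_l-2}\,\nabla_y\Big[h_l(y)\,W_l\big(t/\varrho_i^2,\eta\varrho|y|/\varrho_i\big)\Big].
\]
In the window, either $\varrho_i\ge\varrho$ or $t\ge\varrho^2$. Replacing the second argument of $W_l$ by $0$ changes the $l$-th term, in $C^1(B_{3R_0})$, by at most
\[
C\eta^2\varrho_i^{-2}(\varrho/\varrho_i)^{p_l}(1+t/\varrho_i^2)^{-D_l/2-1},
\]
with $C$ independent of $\eta$. The time integral of this is at most $C\eta^2\min\{(\varrho/\varrho_i)^{p_l},(\varrho_i/\varrho)^{d+p_l}\}$. Its sum over $i$ is at most $C\eta^2$.

If we then replace $W_l(\cdot,0)$ by $\hat g_l$, the sum over $i$ and $l$ becomes exactly $b_*$. Summing geometric series, the error in this replacement is at most
\[
C_{H,L}\sum_l\int_0^\infty(1+s^{p_l/2-1})|W_l(s,0)-\hat g_l(s)|\,ds .
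\]
Both errors are small if we choose first the $f_l$ and then $\eta$.

It remains to consider a summand of another generation, with scale $\bar\varrho$ and heat flow $\bar w$. If $\bar\varrho\le\sqrt{T_{k+1}}$, then $|D^n\bar w|\le C\bar\varrho^d(r+\sqrt t)^{-d-n}$ for $n=1,2$ on the relevant set. Its contribution is at most $C(\bar\varrho/r)^d$. If $\bar\varrho\ge\sqrt{t_{k-1}}$, we use that $\bar w$ vanishes to third order at the origin and that $\int_0^\infty\|D^3\bar w\|_\infty\,dt\le C/\bar\varrho$. Its contribution is at most $Cr/\bar\varrho$. By \eqref{gaps}, the sum of all these contributions is $o(1)$.
\end{proof}

\subsection{Small densities follow the flow}

Let $W_1(\rho,\rho')=\sup\{\int\varphi\,(\rho-\rho'):\mathrm{Lip}\,\varphi\le1\}$.

\begin{lemma}\label{follow}
Let $b$ be bounded and uniformly Lipschitz in $x$ on $[s,s']$, with $s'-s\le1$ and $\int_s^{s'}\|Db\|_\infty\,dt\le C_H$. Let $X_t$ be its flow from time $s$. Let $\rho$ solve \eqref{pme}, with $\rho_s$ compactly supported and $0\le\rho_s\le\lambda$. Put $\nu=\lambda^{(m-1)/2}$. Then $\supp\rho_t$ lies within distance $C_H\nu$ of $X_t(\supp\rho_s)$, and
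\[
W_1(\rho_t,(X_t)_\#\rho_s)\le C_H\nu\|\rho_s\|_1,\qquad\|\rho_t\|_\infty\le\|\rho_s\|_\infty\exp\int_s^t\|\dv b_\tau\|_{L^\infty(\supp\rho_\tau)}\,d\tau .
\]
\end{lemma}

\begin{proof}
The last bound follows from $\frac d{dt}\int\rho^p\le(p-1)\int\rho^p|\dv b|$ as $p\to\infty$. In particular $\rho\le C_H\lambda$.

The pressure $P=\frac m{m-1}\rho^{m-1}$ solves $\partial_tP+b\cdot\nabla P=(m-1)P(\Delta P-\dv b)+|\nabla P|^2$. The function $c(t)|x-X_t(x_0)|^2$ is a supersolution if $c'=C_{d,m}(c^2+\|Db\|_\infty c)$. This equation has a solution on $[s,s']$ if $c(s)>0$ is small in terms of $C_H$. The supersolution lies above $P$ at time $s$ whenever $\mathrm{dist}(x_0,\supp\rho_s)\ge C_H\nu$. In that case $\rho_t(X_t(x_0))=0$ by comparison. The assertion on the support follows, as $X_t$ is bi-Lipschitz.

Finally, let $\mathrm{Lip}\,\varphi\le1$, and let $\phi_\tau$ be the mollification of $\varphi\circ X_t\circ X_\tau^{-1}$ at scale $\nu$. The mollification error is at most $C_H\nu$, and
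\[
|\partial_\tau\phi+b\cdot\nabla\phi|\le C_H\nu\|Db\|_\infty,\qquad|\Delta\phi|\le C_H/\nu .
\]
Testing \eqref{pme} with $\phi$ and using $\rho^m\le C_H\nu^2\rho$ gives the bound on $W_1$.
\end{proof}

\subsection{Construction of the two solutions}

\begin{proof}[Proof of Theorem \ref{main3}]
The initial density has to be adapted to the drift that it creates, so we find it by a fixed point argument.

\step{Step 1: The fixed point set.}
Let $\KK$ be the set of families $(\rho_k^+,\rho_k^-)_{k\ge1}$ of continuous functions on $(0,T]\times\rd$ such that, for every $k$:
\begin{itemize}
\item[(K1)] $0\le\rho_k^\pm\le\lambda_k$, and the parabolic $\kappa$-H\"older seminorm of $\rho_k^\pm$ on $[t/2,t]\times\rd$ is at most $C_1t^{-\kappa/2}$ for $t\le T$;
\item[(K2)] $\supp\rho_k^\pm(t)\subset\DD_k(t)$;
\item[(K3)] $W_1(\rho_k^+(t),\rho_k^-(t))\le\min\{\lambda_k(\Lambda/2)^{j_k(t)}\delta_k,\ C_2\mu_k\}$ for $t\le T_{k-1}$;
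\item[(K4)] $\big|\int x\,(\rho_k^+(t)-\rho_k^-(t))\,dx-\mu_ke_1\big|\le\sqrt\omega\,\mu_k$ for $T_k\le t\le T_{k-1}$.
\end{itemize}
Here $C_1\ge1$ is a constant of type $C$ and $C_2\ge1$ is a constant of type $C_H$. Both are determined in Step 5.

The set $\KK$ is convex, and it is compact for locally uniform convergence of each component. It is nonempty. Indeed, take a bump of width comparable to $r_k'$ and its translate by $r_k'e_1$, both of mass $\mu_k/r_k'$, and switch them on linearly during the last step.

Fix an element of $\KK$, and set
\[
u^\pm=S_t\zeta+\sum_kU[\rho_k^\pm],\qquad v^\pm=w+u^\pm .
\]
By (K1) and \eqref{hess}, $\|D^2U[\rho_k^\pm]\|_\infty\le C\lambda_k\log(1/\lambda_k)$. Hence $|\nabla u^\pm|+|D^2u^\pm|\le1$ on $B_{1/2}$, which contains all the regions. Also $|\nabla v^\pm|\le Ct^{-1/2}$ everywhere, with $C$ independent of $C_1$.

We apply Lemmas \ref{runge} and \ref{free}, noting that $T_k/r_k=o(1)$. In the last window, a point of $\DD_k(t)$ satisfies $|x|\le3R_0r_k'$ or $|x|\le6t$. In the second case $|D^2w|\le|x|\|D^3w_t\|_\infty\le Ct^{-1/2}$. We obtain the following properties.
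\begin{itemize}
\item[(F1)] In the first window, $\int\|r_k^{-1}(\nabla v^\pm)(r_k\,\cdot)\|_{C^1(\DD)}\,dt\le2\omega'$.
\item[(F2)] In step $j$, trajectories of $\nabla v^\pm$ starting in $r_{k,j}Q(3)$ stay at distance at least $r_{k,j}/2$ from $\partial\DD_k(t)$. Let $\Phi_j^\pm$ be the flow over this step, read from the variable $x/r_{k,j}$ to the variable $x/r_{k,j+1}$. Then $\Phi_j^\pm$ is within $\omega$ of $A_i$ in $C^1(Q_i(3))$.
\item[(F3)] In the last window, $\int\sup_{\DD_k(t)}|D^2v^\pm|\,dt\le\omega$. Trajectories starting in $\{|x|\le R_0r_k'\}$ stay at distance at least $r_k'/2$ from $\partial\DD_k(t)$.
\item[(F4)] In each window, $\int\sup_{\DD_k(t)}|D^2v^\pm|\,dt\le C_H$ and $\int\sup_{\DD_k(t)}|\Delta v^\pm|\,dt\le\log2$.
\end{itemize}
The last bound holds because $H$ is harmonic.

\step{Step 2: The difference of the drifts.}
Let $\sigma_l=\rho_l^+-\rho_l^-$, $t<T_k$, $x\in\DD_k(t)$ and $j=j_k(t)$. We claim that
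\begin{equation}\label{noise}
\big|\nabla v^+-\nabla v^--\nabla U[\sigma_{k+1}]\big|(t,x)\le\lambda_k^{\vartheta/4}(\Lambda/2)^j\delta_k .
\end{equation}
The generations $l\ge k+2$ contribute at most $C\lambda_{k+2}\le\lambda_k^{\vartheta/3}\delta_k$, by \eqref{sizes}. The generations $l<k$ are at distance at least $r_{k-1}/2$ from $x$. By \eqref{gaps} they contribute at most $Ck\exp(-t_k^{-\vartheta/4})$, which is smaller than any power of $\lambda_k$. For $l=k$, split the Duhamel integral at $t-s=h^2$, where $h=\lambda_k^{10\vartheta}$. By (K1) and (K3), this generation contributes at most
\[
C\lambda_kh+Ch^{-d}\lambda_k(\Lambda/2)^j\delta_k\le C\lambda_k^{8\vartheta}\delta_k+C\lambda_k^{3/4}(\Lambda/2)^j\delta_k .
\]
This proves \eqref{noise}.

Up to time $T_k$, $\sigma_{k+1}$ is supported in a ball of radius $o(r_k)$ about the origin. We have $\int_0^\infty\sup_{|x'|\le|x|/2}|D^2G_s(x-x')|\,ds\le C_d|x|^{-d}$. So (K3) gives
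\begin{equation}\label{signal1}
|\nabla U[\sigma_{k+1}](t,x)|\le C_dC_2\mu_{k+1}r_{k,j}^{-d}.
\end{equation}
Now let $\eta t_k\le t\le t_k$ and $x\in r_k(Re_3+[-4,4]^d)$. By Taylor expansion and (K3),
\[
\nabla U[\sigma_{k+1}](t,x)=-\int_{T_{k+1}}^te^{-\alpha(t-s)}D^2G_{t-s}(x)\Big(\int x'\sigma_{k+1}(s,x')\,dx'\Big)ds+o(\mu_{k+1}r_k^{-d}).
\]
The times $s<T_{k+1}$ are included in the error, since $T_{k+1}=o(r_k^2)$. By (K4), replacing the inner integral by $\mu_{k+1}e_1$ costs at most $C_d\sqrt\omega\,c_*\mu_{k+1}r_k^{-d}$. Also $\int_{t/2}^\infty|D^2G_s(x)|\,ds\le C_d\eta^{d/2}r_k^{-d}$. With \eqref{dipolefield}, we conclude that
\begin{equation}\label{signal2}
\big|\nabla U[\sigma_{k+1}](t,x)-c_*\mu_{k+1}r_k^{-d}e_1\big|\le\tfrac14c_*\mu_{k+1}r_k^{-d}.
\end{equation}

\step{Step 3: Separation of trajectories.}
Let $X^\pm(t,x)$ be the flows of $\nabla v^\pm$ from time $0$, and $Y_j^\pm=X^\pm(t_{k,j},\cdot)/r_{k,j}$. Consider $x\in r_k\DD$ such that $Y_j^+(x)\in Q(2)$ for all $j<n_k$. Put $\xi_j=Y_j^+(x)-Y_j^-(x)$, and let $\xi_{j,1}$ be its first component.

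In the first window we use (F1), \eqref{noise} and \eqref{signal2}, with \eqref{signal1} in place of \eqref{signal2} for $t<\eta t_k$. By the definition of $\delta_k$,
\[
|\xi_0-\delta_ke_1|\le\delta_k/3,\qquad|X^+-X^-|\le2r_k\delta_k\quad\text{on }[0,t_k].
\]
In step $j$, we have $t_{k,j}r_{k,j}^{-d-1}\le t_kr_k^{-d-1}$. Hence \eqref{noise}, \eqref{signal1} and Gronwall's lemma give, on $Q(3)$,
\[
|\Phi_j^+-\Phi_j^-|\le C_H\big(C_2(L-1)\delta_k+\lambda_k^{\vartheta/4}(\Lambda/2)^j\delta_k\big)\le\omega(\Lambda/2)^j\delta_k .
\]
As long as $Y_j^+(x)$ and $Y_j^-(x)$ lie in the same slab $Q_i(3)$, (F2) therefore yields
\[
|\xi_{j+1}-A\xi_j|\le\omega|\xi_j|+\omega(\Lambda/2)^j\delta_k .
\]
By induction, for $0\le j<n_k$,
\begin{equation}\label{cone}
\tfrac\Lambda2\,\xi_{j,1}\le\xi_{j+1,1}\le2\Lambda\,\xi_{j,1},\qquad|\xi_{j+1}-\xi_{j+1,1}e_1|\le\omega\,\xi_{j+1,1}.
\end{equation}
The induction continues because $|\xi_j|\le3(2\Lambda)^j\delta_k\le3\lambda_k^\iota=o(1/\Lambda)$, so the two points do lie in the same slab. By \eqref{sizes}, the final separation satisfies
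\[
s_k(x):=r_k'\,\xi_{n_k,1}=\lambda_k^{O(\iota)}.
\]
Gronwall's lemma inside each step gives, for $t\le T_k$,
\begin{equation}\label{sep1}
|X^+-X^-|(t,x)\le C_H\min\{(2\Lambda)^{j_k(t)}\delta_k,\ s_k(x)\}.
\end{equation}

For $T_k\le t\le T_{k-1}$ (with $k\ge2$), the generations $l\le k-2$ are negligible on $\DD_k(t)$, as in Step 2. Thus $|\nabla v^+-\nabla v^-|\le C\lambda_{k-1}=o(s_k(x))$ there. By (F3) and \eqref{cone},
\begin{equation}\label{sep2}
|(X^+-X^-)(t,x)-s_k(x)e_1|\le C_d\,\omega\,s_k(x)\qquad\text{for }T_k\le t\le T_{k-1}.
\end{equation}

\step{Step 4: The initial density.}
Let $\chi:\rd\to[0,1]$ be continuous, equal to $1$ on $Q(1)$ and supported in $Q(2)$. Define
\[
\rho_k^0(x)=c_k\prod_{0\le j<n_k}\chi(Y_j^+(x))\quad\text{on }r_k\DD,\qquad\rho_k^0=0\quad\text{elsewhere},
\]
where $c_k$ is fixed by the condition $\int\rho_k^0s_k=\mu_k$. We need a lower bound for the measure of the set where the product equals $1$.

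Say that an arc crosses $Q_i(1)$ if it lies in this slab and joins its two faces orthogonal to $e_1$. By (F2), the image of such an arc under $\Phi_j^+$ contains $K$ disjoint subarcs, one crossing each slab $Q_{i'}(1)$. Also, $\Phi_j^+$ is $2\Lambda$-Lipschitz on each slab. So every segment parallel to $e_1$ that crosses $Q_1(1)$ contains $K^{n_k-1}$ disjoint intervals, each of length at least $(2\Lambda)^{-n_k}$, whose points stay in $Q(1)$ for all $j<n_k$.

By Fubini's theorem and (F1), the set in question has measure at least $C^{-1}r_k^d2^{-(d+4)n_k}=\lambda_k^{O(\iota)}$. It follows that
\begin{equation}\label{ck}
\|\rho_k^0\|_1\le c_k\le\mu_k\lambda_k^{O(\iota)},\qquad2^{n_k+2}c_k\le\lambda_k^{1+\vartheta/4}.
\end{equation}

\step{Step 5: The new densities.}
Let $\tilde\rho_k^\pm$ solve \eqref{pme} with datum $\rho_k^0$ and drift $\nabla v^\pm(t,\Pi_tx)$, where $\Pi_t$ is the nearest point projection onto $\DD_k(t)$. We apply Lemma \ref{follow} in the successive windows, with $\lambda=\lambda_k$. By the choice of $\vartheta$ and \eqref{sizes},
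\[
\nu\le\lambda_k^{1+10\vartheta}\le\lambda_k^{8\vartheta}\delta_k .
\]
This is where $m>3$ is used. Let $e(t)$ be the larger of the two quantities
\[
\sup_{x\in\supp\tilde\rho_k^\pm(t)}\mathrm{dist}\big(x,X^\pm(t,\supp\rho_k^0)\big),\qquad\frac{W_1\big(\tilde\rho_k^\pm(t),X^\pm(t)_\#\rho_k^0\big)}{\|\rho_k^0\|_1}.
\]
The maps $\Phi_j^\pm$ are $C_d\Lambda$-Lipschitz on the whole of $Q(3)$, since the slabs are $1/(4K)$ apart. Thus $e(t_{k,j+1})\le C_d\Lambda e(t_{k,j})+C_H\nu$, and by induction over the windows
\begin{equation}\label{err}
e(t)\le C_H(C_d\Lambda)^{j_k(t)}\nu\le\lambda_k^{7\vartheta}(\Lambda/2)^{j_k(t)}\delta_k\le\lambda_k^{7\vartheta}.
\end{equation}
The induction is justified as follows. The right-hand side is $o(r_k/\Lambda)$, so the support lies in $r_{k,j}Q(3)$ at the start of each step. By (F1)--(F3), it then stays in the interior of $\DD_k(t)$. By (F4), the maximum of the density at most doubles in each window, so it stays below $\lambda_k$ by \eqref{ck}.

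In particular the projection plays no role, and $\tilde\rho_k^\pm$ solves \eqref{pme} with $b=\nabla v^\pm$. We have proved (K2) and the first part of (K1). The H\"older bound in (K1) follows from Proposition \ref{holder} and $|\nabla v^\pm|\le Ct^{-1/2}$, and this determines $C_1$. Next, for $t\le T_{k-1}$,
\[
W_1(\tilde\rho_k^+(t),\tilde\rho_k^-(t))\le\int\rho_k^0|X^+-X^-|\,dx+2\|\rho_k^0\|_1e(t).
\]
By \eqref{sep1}--\eqref{err}, the right-hand side is at most $C_H\mu_k$, which determines $C_2$. It is also at most
\[
C_H4^{n_k}\lambda_k^{1+\vartheta/4}(\Lambda/2)^{j_k(t)}\delta_k\le\lambda_k(\Lambda/2)^{j_k(t)}\delta_k .
\]
This gives (K3). In the same way, \eqref{sep2} and \eqref{err} give (K4), with the error $C_d\omega\mu_k+C_d\lambda_k^{1+7\vartheta}\le\sqrt\omega\,\mu_k$.

\step{Step 6: Conclusion.}
We have defined a map of $\KK$ into itself, and we check that it is continuous. Along a convergent sequence in $\KK$, the drifts converge uniformly, and hence so do the flows and the data $\rho_k^0$. Every limit point of the corresponding $\tilde\rho_k^\pm$ solves the limit problem, whose solution is unique by Lemma \ref{L1}. By the Schauder-Tychonoff theorem there is a fixed point $(\rho_k^\pm)_k$.

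For each sign, different generations have disjoint supports. Indeed, let $l>k$. Up to time $T_k$, generation $l$ lies in a ball of radius $o(r_k)$ about the origin, while generation $k$ lies outside $B_{r_k}$. At time $T_k$ their distance is at least $r_k'/2$. Afterwards both lie in $\DD_k(t)$. By (F3) and Lemma \ref{follow}, their distance remains at least $r_k'/4$.

Consequently $\rho^\pm=\sum_k\rho_k^\pm$ satisfies $(\rho^\pm)^m=\sum_k(\rho_k^\pm)^m$. So $(\rho^\pm,v^\pm)$ both solve \eqref{ks}, with the same datum $\rho^0=\sum_k\rho_k^0\in C_c(\rd)$ and $v^0$. The densities are bounded and compactly supported, and they are continuous in time with values in $L^1$. The energy estimate
\[
\iint|\nabla(\rho_k^\pm)^{m-1/2}|^2\le C\int(\rho_k^0)^m+C\lambda_k\iint|\nabla v^\pm|^2
\]
is summable in $k$, so both are bounded solutions. Finally, $\rho_k^\pm(T_k)$ is the restriction of $\rho^\pm(T_k)$ to $r_k'\DD$. By (K4), $\rho^+(T_k)\ne\rho^-(T_k)$ for every $k$.
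\end{proof}

\section{The case of linear diffusion}\label{sec:lin}

For $m=1$ there is a distance whose evolution does not involve the common drift at all. This idea is familiar from relative entropy estimates for Fokker-Planck equations, see \cite{BRS}. The following statement contains Theorem \ref{main2} {\it a)}.

\begin{pro}
Let $m=1$, $\rho^0\in\MM$ and $v^0\in W^{1,2}(\rd)$. There is at most one solution of \eqref{ks}, in the sense of Definition \ref{def1} {\it ii)}, such that $\rho:[0,T]\to\MM$ is weakly continuous, $\rho_0=\rho^0$, and
\[
\int_0^T\big(\|\rho_t\|_\infty+\|\nabla\sqrt{\rho_t}\|_2^2\big)\,dt<\infty .
\]
\end{pro}

\begin{proof}
Let $(\rho_i,v_i)$ be two such solutions. Put $\psi=v_1-v_2$ and $M(t)=\|\rho_{1,t}+\rho_{2,t}\|_\infty$. Since $\rho_i\in L^2((0,T)\times\rd)$, the norm $\|\nabla v_i\|_2$ is bounded. So the fluxes $J_i=\rho_i\nabla v_i-\nabla\rho_i$ satisfy $|J_i|^2/\rho_i\in L^1$.

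Let $F(a,b)=(a-b)^2/(a+b)$ and $y(t)=\int F(\rho_1,\rho_2)$. The function $F$ is Lipschitz, and its Hessian is $8(a+b)^{-3}(b,-a)\otimes(b,-a)$. Therefore
\begin{equation}\label{tri}
y(t)=8\int_0^t\!\!\int\frac{(\rho_2\nabla\rho_1-\rho_1\nabla\rho_2)\cdot(\rho_2J_1-\rho_1J_2)}{(\rho_1+\rho_2)^3}.
\end{equation}
To justify this, we first write the identity for $G_h*\rho_i$ and $G_h*J_i$. By Jensen's inequality, the integrand is then dominated by $CG_h*\sum_i(|\nabla\rho_i|^2+|J_i|^2)/\rho_i$, which converges in $L^1$ as $h\to0$. So we can pass to the limit.

Now $\rho_2J_1-\rho_1J_2=\rho_1\rho_2\nabla\psi-(\rho_2\nabla\rho_1-\rho_1\nabla\rho_2)$. By \eqref{tri} and Young's inequality,
\[
y(t)\le\frac18\int_0^tM\|\nabla\psi\|_2^2\,ds .
\]
Testing the equation of $\psi$ with $\partial_t\psi$ gives
\[
2\eps\|\nabla\psi_s\|_2^2\le\int_0^s\|\rho_1-\rho_2\|_2^2\le\int_0^sMy .
\]
Hence $y(t)\le C\|M\|_{L^1}\int_0^tMy$. By Gronwall's lemma $y=0$, and the two solutions coincide.
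\end{proof}

\end{document}
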